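\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Optimal functional KMT for partial sums]{The optimal rate in the functional Hungarian construction for sums of independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We couple independent, non-identically distributed random variables with normal ones so that, for each function in a H\"older ball of exponent $1/2$, the weighted sums differ by $O(\sqrt{\log n})$, with tails of Bernstein type. If the third moments vanish, they differ by $O(1)$. This replaces the factor $\log^2 n$ of Grama and Nussbaum and removes their conditions on the variances. For every non-normal i.i.d.\ sequence with an exponential moment, the order obtained is best possible. The upper bounds follow from one inequality, which controls the Laplace transform of any weighted error by a quadratic form of Sobolev type in the weights.
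\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_n$ be independent centered random variables, let $N_1,\dots,N_n$ be independent centered normal variables with the same variances, and put $t_i=i/n$. Given a version $\widetilde X_1,\dots,\widetilde X_n$ of the first sequence on the probability space of the second, the error of approximation at a function $f$ on $[0,1]$ is
\[
S_n(f)=\sum_{i=1}^n f(t_i)(\widetilde X_i-N_i).
\]
We look for one coupling that satisfies
\begin{equation}\label{I1}
\sup_{f\in\cH}P\big(|S_n(f)|>x\,r_n\big)\le c_1\exp\{-c_2x\},\qquad x\ge0,
\end{equation}
with $r_n$ as small as possible, where $\cH$ is a H\"older ball of exponent $1/2$.

For indicators of intervals, Koml\'os, Major and Tusn\'ady \cite{KMT} obtained an error of order $\log n$ for i.i.d.\ summands with an exponential moment, even with the supremum inside the probability. Sakhanenko \cite{Sak} extended this to summands with different distributions. Bounds with the supremum outside the probability go back to Koltchinskii \cite{Kol} and Rio \cite{Rio94}, who treated the empirical process. For partial sums and the H\"older ball, Grama and Nussbaum \cite{GN} proved (\ref{I1}) with $r_n=\log^2n$, assuming Sakhanenko's moment condition and variances bounded away from zero and infinity. They expected that the logarithmic factor could be reduced. We know of no later improvement.

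\emph{We show that for non-normal i.i.d.\ summands with an exponential moment, the best rate in (\ref{I1}) is $r_n=\sqrt{\log n}$ if $EX_1^3\neq0$, and $r_n=1$ if $EX_1^3=0$.} The upper bounds hold for arbitrary independent summands under Sakhanenko's condition alone. We comment on the result under three headings.

\textbf{A) Related couplings.} Inequality (\ref{I1}) is the tool used in \cite{GN2} to prove asymptotic equivalence of regression experiments down to smoothness $1/2$. An analogue for the sequential empirical process is in \cite{JN}. Other work on the Hungarian construction includes Chatterjee's proof for the simple random walk \cite{Cha}, distribution-uniform bounds \cite{WLR} and computable bounds \cite{YA}. These concern the maximal error of the partial sums. For that error the order $\log n$ cannot be improved (B\'artfai \cite{Bar}; see also \cite{KMT}). Our coupling attains this order, and its error at each single time is smaller.

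\textbf{B) The third moment.} A skewed law forces an error of constant order in the sum over a block of any length; see \cite{Rio09} for bounds of this kind for a single sum. A function of smoothness $1/2$ gives equal weight to the $\log n$ dyadic scales. At best their contributions are orthogonal, which suggests $\sqrt{\log n}$. Without skewness one can hope for summable contributions. There is, however, a second source of error. For lattice summands, the dyadic scheme makes a rounding error of constant order in every block at every scale. To reach $r_n=1$ these errors must be kept local.

\textbf{C) The method.} We use no conditional quantile inequalities. In a first stage the summands are replaced, from left to right, by smooth variables with the same first $17$ moments. Each discrepancy is absorbed by normal components of the variables already replaced, usually at a short distance. In a second stage the smooth variables are carried to normal ones along a vector field built from a Haar expansion. The logarithm arises only in this stage, multiplied by the skewness.

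Several ingredients are borrowed. Smoothing by part of the sequence, and passing through smooth variables with matching third moments, are ideas of Sakhanenko \cite{Sak}; see also \cite{Zai} and, for the first idea, \cite{GN}. Replacing one summand at a time is Lindeberg's method, which is combined with the matching of higher moments for a single sum in \cite{CMU}. Haar expansions are used as in \cite{Kol,Rio94,GN}. Transport distances are bounded through a velocity field in \cite{OV,Bon}. Our control of an additive functional by a Dirichlet form is modelled on \cite{KV,Wu}.

\section{Notation and main results}

Let $X_1,\dots,X_n$ be independent, with $EX_i=0$ and $0<v_i=EX_i^2<\infty$. Assume that Sakhanenko's condition holds for some $\lambda>0$, which may depend on $n$:
\begin{equation}\label{Sakh}
\lambda E|X_i|^3\exp\{\lambda|X_i|\}\le v_i,\qquad i=1,\dots,n.
\end{equation}
Let $N_1,\dots,N_n$ be independent centered normal variables with variances $v_1,\dots,v_n$ on a probability space $(\Omega,\cF,P)$. Set $T_i=v_1+\dots+v_i$ and
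\[
\beta=\lambda\max_{i}\frac{|EX_i^3|}{v_i},\qquad \Lambda_n=1+\beta^2\log(1+\lambda^2T_n).
\]
Condition (\ref{Sakh}) gives $\beta\le1$. Since $v_i^{3/2}\le E|X_i|^3$, it also gives $\lambda^2v_i\le1$. Hence $\Lambda_n\le1+\log(1+n)$.

As in \cite{GN}, $\cH(1/2,L)$ is the set of functions on $[0,1]$ with $\|f\|_\infty\le L/2$ and $|f(s)-f(t)|\le L|s-t|^{1/2}$. Unless stated otherwise, $c$ and $C$ are positive absolute constants that may change from one occurrence to the next.

\begin{theorem}\label{T1}
There are independent random variables $\widetilde X_i\overset d=X_i$, $i=1,\dots,n$, which are functions of $N_1,\dots,N_n$, such that for all design points $0\le t_1\le\dots\le t_n\le1$, all $L>0$ and all $x\ge0$,
\[
\sup_{f\in\cH(1/2,L)}P\Big(|S_n(f)|>\frac{CL}{\lambda}\big(\sqrt{x\Lambda_n}+x\big)\Big)\le2e^{-x}.
\]
\end{theorem}

\begin{remark}\rm
For $n\ge2$ this implies Theorem 2.1 of \cite{GN} with $\sqrt{\log n}$ in place of $\log^2n$, and with no further assumption on the variances. If all third moments vanish, then $\Lambda_n=1$.
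\end{remark}

\begin{remark}\label{Rsum}\rm
Take $t_i=\one(i>k)$ and $f(t)=1-t$. The theorem then bounds $D_k=\sum_{i\le k}(\widetilde X_i-N_i)$, and a union bound recovers the order $\lambda^{-1}\log n$ for $\max_k|D_k|$. If $\beta=0$, as for the simple random walk, we get $\max_kE\exp\{c\lambda|D_k|\}\le C$.
\end{remark}

Theorem \ref{T1} is a special case of a bound for arbitrary weights. For $a\in\R^n$ and $u\ge0$ put
\begin{gather*}
K(u)=(1+u)^{-3}+\beta^2(1+u)^{-2},\\
Q(a)=\|a\|_\infty^2+\lambda^4\sum_{i,j=1}^nv_iv_j(a_i-a_j)^2K(\lambda^2|T_i-T_j|).
\end{gather*}
The part of $Q$ carrying $\beta^2$ is a discrete squared $H^{1/2}$ seminorm, with time measured by variance.

\begin{theorem}\label{T2}
There are independent random variables $\widetilde X_i\overset d=X_i$, $i=1,\dots,n$, which are functions of $N_1,\dots,N_n$, such that for every $a\in\R^n$ with $\|a\|_\infty\le c$,
\[
E\exp\Big\{\lambda\sum_{i=1}^na_i(\widetilde X_i-N_i)\Big\}\le\exp\{CQ(a)\}.
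\]
\end{theorem}

We now turn to lower bounds. They hold for every coupling.

\begin{theorem}\label{T3}
Let $t_i=i/n$ and $L>0$. Let $\widetilde X_1,\dots,\widetilde X_n$ be independent copies of a variable $X$ with $EX=0$, $EX^2=1$ and $Ee^{\theta|X|}<\infty$ for some $\theta>0$. Let $N_1,\dots,N_n$ be independent standard normal variables on the same space. There are positive constants $c,C,n_0$, depending only on $L$ and the law of $X$, such that the following holds for $n\ge n_0$.

a) If $EX^3\neq0$, then for $1\le x\le cn$,
\[
\sup_{f\in\cH(1/2,L)}P\Big(|S_n(f)|>c\big(\sqrt{x\log n}+x\big)\Big)\ge e^{-Cx}.
\]
Moreover, $n^{-1}\sum_{k\le n}D_k^2\ge c\log n$ with probability at least $1/2$.

b) If $X$ is not normal, then $\sup_{f\in\cH(1/2,L)}P(|S_n(f)|>c)\ge c$.
\end{theorem}

Such a law satisfies (\ref{Sakh}) for some $\lambda>0$. Theorems \ref{T1} and \ref{T3} therefore prove the dichotomy stated in the Introduction.

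\begin{remark}\rm
For skewed laws the bound of Theorem \ref{T1} is sharp in $n$ and $x$ jointly, over the range $1\le x\le cn$. When $EX^3=0$ we determine the best $r_n$ in (\ref{I1}), but we do not claim that the dependence on $x$ is optimal.
\end{remark}

\section{Elementary properties of Haar expansions}\label{SHaar}

Let $m\ge1$ and $M=\lceil\log_2m\rceil$. Let $\cP_M$ be the trivial partition of $\{1,\dots,m\}$. Obtain $\cP_k$ from $\cP_{k+1}$ by cutting each interval into two parts whose sizes differ by at most one, discarding empty sets. Then $\cP_0$ consists of singletons, and $2^{k-1}\le\#I\le2^k$ for $I\in\cP_k$.

Let $\sP_k$ be the orthogonal projection of $\R^m$ that averages over the intervals of $\cP_k$. Put $\sP_{M+1}=0$ and $\Delta_k=\sP_k-\sP_{k+1}$. Vectors are multiplied coordinatewise, and $|\cdot|$ is the Euclidean norm. For $I\in\cP_k$, write $w_I$ for the average of $w$ over $I$, and $b_{k,I}$ for the value of $\Delta_kb$ on $I$. Set
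\[
Q_0(b)=\|b\|_\infty^2+\sum_{i\ne j}(b_i-b_j)^2\big(|i-j|^{-3}+\beta^2|i-j|^{-2}\big).
\]

\begin{proposition}\label{PH1}
For $b\in\R^m$ we have $\sum_{k=0}^M\sum_{I\in\cP_k}(2^{-k}+\beta^2)b_{k,I}^2\le CQ_0(b)$.
\end{proposition}

\begin{proof}
The term $k=M$ is at most $2\|b\|_\infty^2$. If $k<M$ and $I\subset I'\in\cP_{k+1}$, Jensen's inequality gives
\[
b_{k,I}^2\le C4^{-k}\sum_{i\in I,\,j\in I'}(b_i-b_j)^2 .
\]
A pair $(i,j)$ occurs at most once for each $k$, and only if $2^{k+1}>|i-j|$. Now sum over $k$.
\end{proof}

For $z\in\R^m$ let $q_k(z)=(\sP_kz)^2+(\sP_kz)(\sP_{k+1}z)+(\sP_{k+1}z)^2$. Given $w,b\in\R^m$, define a symmetric matrix $\bA=\bA(w,b)$ by
\[
\langle z,\bA z\rangle=\sum_{k=0}^M\langle w\,\Delta_kb,\;q_k(z)\rangle .
\]

\begin{proposition}\label{PH2}
The operator and Hilbert--Schmidt norms of $\bA$ satisfy
\[
\|\bA\|\le C\|w\|_\infty\|b\|_\infty,\qquad
\|\bA\|_{HS}^2\le C\sum_{k=0}^M\sum_{I\in\cP_k}w_I^2b_{k,I}^2 .
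\]
\end{proposition}

\begin{proof}
We first recall the proof of the martingale Carleson inequality
\begin{equation}\label{Carl}
\sum_k|\Delta_kb\;\sP_{k+1}z|^2\le4\|b\|_\infty^2|z|^2 .
\end{equation}
Let $z_l^*$ be the coordinatewise maximum of the absolute values of $\sP_kz$, $k\ge l$. The vector $(z_l^*)^2-(z_{l+1}^*)^2$ is nonnegative and constant on the intervals of $\cP_l$. So the left side of (\ref{Carl}) is at most
\[
\sum_{l=1}^M\Big\langle(z_l^*)^2-(z_{l+1}^*)^2,\ \sP_l\sum_{k<l}(\Delta_kb)^2\Big\rangle .
\]
Here $\sP_l\sum_{k<l}(\Delta_kb)^2=\sP_l(b^2)-(\sP_lb)^2\le\|b\|_\infty^2$. Doob's inequality $|z_0^*|\le2|z|$ gives (\ref{Carl}).

Now write $q_k(z)=3(\sP_{k+1}z)^2+3(\sP_{k+1}z)(\Delta_kz)+(\Delta_kz)^2$. Since $\Delta_kb\,(\sP_{k+1}z)^2$ lies in the range of $\Delta_k$,
\[
\langle w\,\Delta_kb,(\sP_{k+1}z)^2\rangle=\langle\Delta_kw\;\sP_{k+1}z,\ \Delta_kb\;\sP_{k+1}z\rangle .
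\]
Use the Cauchy--Schwarz inequality, (\ref{Carl}) for $b$ and for $w$, and $\sum_k|\Delta_kz|^2=|z|^2$. Each of the three terms then contributes at most $C\|w\|_\infty\|b\|_\infty|z|^2$.

For the second bound, let $\bD_k$ be the diagonal matrix with diagonal $(\sP_kw)(\Delta_kb)$. Then $\bA=\sum_k\bA_k$, where $\bA_k$ is the symmetric part of
\[
\sP_k\bD_k\sP_k+\sP_k\bD_k\sP_{k+1}+\sP_{k+1}\bD_k\sP_{k+1}.
\]
Put $s_k^2=\sum_{I\in\cP_k}w_I^2b_{k,I}^2=\|\sP_k\bD_k\sP_k\|_{HS}^2$, so that $\|\bA_k\|_{HS}\le3s_k$. For $l>k$ we have $\bA_l=\sP_l\bA_l\sP_l$ and $\sP_l\bA_k\sP_l=3\sP_l\bD_k\sP_l$. Also
\[
\|\sP_l\bD_k\sP_l\|_{HS}^2\le2^{1-l}\|\bD_k\|_{HS}^2\le2^{1+k-l}s_k^2 .
\]
Hence $|\operatorname{tr}\bA_k\bA_l|\le C2^{-|k-l|/2}s_ks_l$ for all $k,l$. Summation finishes the proof.
\end{proof}

\section{Exchanging a summand against normal variables}\label{SEx}

Let $z=(z_k)_{k\ge1}$ be independent centered normal variables with variances $V_k\in[2^{k-1},2^k]$. Denote their densities by $\gamma_k$ and their joint law by $\Gamma$. Let $x$ have law $\mu$, let $U$ be an auxiliary random element, and let $x,z,U$ be independent. Put $\cF_k=\sigma(x,U,z_1,\dots,z_k)$ for $k\ge0$.

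A \emph{local move from $\mu$ to $\mu'$} is a measurable map $(x,z,U)\mapsto(x',z',\kappa)$ with the following properties:
\begin{itemize}
\item $(x',z')$ has law $\mu'\otimes\Gamma$;
\item $\kappa\ge1$ is a finite stopping time for $(\cF_k)$, we have $z_k'=z_k$ for $k>\kappa$, and $x',z_1',\dots,z_\kappa'$ are $\cF_\kappa$-measurable;
\item the total is preserved: $x'-x+\sum_k(z_k'-z_k)=0$.
\end{itemize}
Local moves performed in succession, with independent auxiliary elements, form a local move. Its stopping time is the maximum of theirs.

\begin{lemma}\label{LEx}
Let $\mu$ and $\mu'$ be probability laws with the same moments of orders $1,\dots,17$, and let $\int e^{|x|}\,d(\mu+\mu')\le C_0$. There are a local move from $\mu$ to $\mu'$ and an $\cF_0$-measurable variable $\Theta\ge1$ such that
\[
\sum_k|z_k'-z_k|\le\Theta,\qquad Ee^{c\Theta}\le C,\qquad P(\kappa\ge k)\le C2^{-8k}\quad(k\ge1).
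\]
The constants, here and in the proof, depend only on $C_0$.
\end{lemma}

\begin{proof}
Put $R_k=2^{k/2}$ and $k(x)=\min\{k\ge1:|x|\le R_k\}$. Fix a smooth function $\chi:\R\to[0,1]$ that equals $1$ on $[-4,4]$ and vanishes outside $[-5,5]$. Let $\chi_l(u)=\chi(u/R_l)$ and $g_l=\chi_l\gamma_l$. Then $|g_l^{(p)}|\le CR_l^{-1-p}$ for $0\le p\le18$. On any interval $|u|\le CR_l$ we have $\gamma_l\ge c/R_l$. Consequently, for $k\le l$ and $|s|\le CR_k$,
\begin{equation}\label{shift}
g_l(u+s)+R_l^{-2}\one(|u+s|\le CR_l)\le C\big(\chi_l(u)+R_k/R_l\big)\gamma_l(u),
\end{equation}
where the constant on the right depends on the preceding ones.

For $k\le l$ define the following functions of $z$, with $\chi_i=\chi_i(z_i)$:
\[
\Pi_{k,l}=\prod_{k\le i<l}(1-\chi_i),\qquad \pi_{k,l}=\Pi_{k,l}\,(\chi_l+R_k/R_l).
\]
Since $\int(1-\chi_i)\gamma_i\le2^{-9}$,
\begin{equation}\label{unity}
\int\Pi_{k,l}\,d\Gamma\le2^{-9(l-k)},\qquad \sum_{l\ge k}\Pi_{k,l}\,\chi_l=1\quad\Gamma\text{-a.e.}
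\end{equation}
Write $\Gamma_l[\phi]$ for the signed measure obtained from $\Gamma$ by replacing the factor $\gamma_l$ with a function $\phi$. Similarly, $\Gamma_{k,l}[\phi]$ has $\gamma_k\otimes\gamma_l$ replaced with a function of two variables.

By a \emph{flux} we mean a finite measure $J$ on pairs of points $(x,z)$, $(x',z')$, regarded as jumps from the first point to the second. Its marginals are its \emph{source} and its \emph{target}, and $\partial J$ is the source minus the target.

\emph{Step 1: a flux with $\partial J=\nu\otimes\Gamma$, where $\nu=\mu-\mu'$.} Choose $C_1$ such that both $\mu$ and $\mu'$ give mass at least $1/2$ to $[-C_1,C_1]$. Fix a point $x_0$ of this interval.

For $l\ge k(x)$, let $J_{x,l}$ be the flux with source $\delta_x\otimes\Pi_{k(x),l}\chi_l\Gamma$ that sends $(x,z)$ to $(x_0,z+(x-x_0)e_l)$. Here $e_l$ is the $l$-th unit vector. Let $J^{\rm out}=\int\sum_lJ_{x,l}\,\mu(dx)$. Let $J^{\rm in}$ be $\int\sum_lJ_{y,l}\,\mu'(dy)$ with all jumps reversed. By (\ref{shift}), the reversal of $J_{y,l}$ has source at most
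\begin{equation}\label{src1}
C\,\delta_{x_0}\otimes\pi_{k(y),l}\,\Gamma .
\end{equation}
Let $\nu_k$ be the restriction of $\nu$ to $[-R_k,R_k]$ for $k\ge1$, let $\nu_0=0$, and put
\[
\theta_{k,l}(u)=\int g_l(u+x_0-x)\,\nu_k(dx).
\]
By (\ref{unity}), $\partial(J^{\rm out}+J^{\rm in})=\nu\otimes\Gamma-\delta_{x_0}\otimes\Psi$, where
\[
\Psi=\sum_{1\le k\le l}\Pi_{k,l}\,\Gamma_l[\theta_{k,l}-\theta_{k-1,l}].
\]

The moments of $\nu$ of orders $0,\dots,17$ vanish, and $|\nu|$ has an exponential moment. Hence the same moments of $\nu_k$ are $O(R_k^{-17})$. Expand $g_l$ at $u+x_0$ to order $17$; the remainder is $O(|x|^{18}R_l^{-19})$. For $1\le k\le l$ we get
\begin{equation}\label{theta}
|\theta_{k,l}(u)|\le CR_k^{-17}\big(g_l(u+x_0)+R_l^{-2}\one(|u|\le CR_l)\big).
\end{equation}
By (\ref{unity}) and (\ref{theta}), the series for $\Psi$ may be rearranged. Collect the terms containing $\nu_k$. They are
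\[
\Gamma_k[\theta_{k,k}]+\sum_{l>k}(\Pi_{k,l}-\Pi_{k+1,l})\,\Gamma_l[\theta_{k,l}].
\]
Use $\Pi_{k,l}-\Pi_{k+1,l}=-\chi_k\Pi_{k+1,l}$, and multiply the first term by $1=\sum_{l>k}\Pi_{k+1,l}\chi_l$. This gives
\[
\Psi=\sum_{k<l}\Pi_{k+1,l}\,\Gamma_{k,l}[\phi_{k,l}],\qquad
\phi_{k,l}=\theta_{k,k}\otimes g_l-g_k\otimes\theta_{k,l}.
\]

Fix $k<l$ and write $\phi=\phi_{k,l}$. Since $\theta_{k,k}*g_l=g_k*\theta_{k,l}$, the integral of $\phi$ along every line with direction $e=(1,-1)$ is zero. Also $\phi(u,u')=0$ for $|u|>CR_k$. Therefore
\[
\Phi=\int_0^\infty\phi(\cdot-se)\,ds
\]
also vanishes for $|u|>CR_k$, and
\[
\phi=\int_0^1\big(\phi-\phi(\cdot-se)\big)\,ds+\big(\Phi-\Phi(\cdot-e)\big).
\]
A difference $\psi-\psi(\cdot-se)$ equals $\partial J$ for the flux that moves the mass $\psi_+$ by $se$ and the mass $\psi_-(\cdot-se)$ by $-se$. Thus $\phi=\partial J$ for a flux in the plane whose jumps are $se$ with $|s|\le1$.

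By (\ref{theta}) and (\ref{shift}), for $|s|\le CR_k$,
\[
|\phi(u-s,u'+s)|\le CR_k^{-18}\one(|u|\le CR_k)\big(\chi_l(u')+R_k/R_l\big)\gamma_l(u').
\]
The same bound holds for $\Phi$ with $R_k^{-17}$ in place of $R_k^{-18}$. Moreover $\one(|u|\le CR_k)\le CR_k\gamma_k(u)$, and $R_k^{-16}=2^{-8k}$. Let the planar flux act on $(z_k,z_l)$, with the other coordinates fixed. We obtain a flux $J'_{k,l}$ with
\[
\partial J'_{k,l}=\delta_{x_0}\otimes\Pi_{k+1,l}\,\Gamma_{k,l}[\phi_{k,l}]
\]
and with source at most
\begin{equation}\label{src2}
C2^{-8k}\,\delta_{x_0}\otimes\pi_{k+1,l}\,\Gamma .
\end{equation}
Put $J'=\sum_{k<l}J'_{k,l}$. For each $x_0$ we have shown that
\begin{equation}\label{flux}
\partial(J^{\rm out}+J^{\rm in}+J')=\nu\otimes\Gamma .
\end{equation}
All jumps preserve the total. For the pieces with last index $l$, the source density with respect to $\Gamma$ and the law of the jump depend on $z$ only through $z_1,\dots,z_l$.

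\emph{Step 2: realizing the jumps at stopping times.} Start from $(x,z)$ with law $\mu\otimes\Gamma$. Inspect $l=k(x),k(x)+1,\dots$ in turn, stop at $l$ with probability $\chi_l(z_l)$, and make the jump of $J_{x,l}$. These jumps have flux $J^{\rm out}$. We call this the \emph{outward procedure}.

For the other two fluxes we stop slightly more often. A \emph{scan from $k$} inspects $l=k,k+1,\dots$ and stops at $l$ with probability
\[
1-\big(1-\chi_l(z_l)\big)\Big(1-\frac{R_k}{2R_l}\Big)\ge\frac13\Big(\chi_l(z_l)+\frac{R_k}{R_l}\Big).
\]
The product $\prod_{i\ge k}(1-R_k/(2R_i))$ is a positive constant. So, given $z$, the scan ends at $l$ with probability at least $c\,\pi_{k,l}(z)$.

The \emph{inward procedure} starts from $\delta_{x_0}\otimes\Gamma$. With probability $1/2$, draw $y$ from $\mu'$ and scan from $k(y)$. Otherwise draw $k\ge1$ with probability proportional to $2^{-8k}$ and scan from $k+1$. If the scan ends at $l$, either stay put or make a jump of the reversed $J_{y,l}$, respectively of $J'_{k,l}$. By (\ref{src1}) and (\ref{src2}) there is a constant $c_0>0$ for which the conditional probability of jumping can be chosen so that the resulting flux is exactly $c_0(J^{\rm in}+J')$. This choice involves only $z_1,\dots,z_l$.

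In both procedures let $\kappa$ be the index at which we stop. The starting index is independent of $z$ and equals $k$ with probability at most $C2^{-8k}$. By (\ref{unity}), $P(\kappa\ge l)\le C2^{-8l}$.

\emph{Step 3: interpolation.} Let $\mu_s=(1-s)\mu+s\mu'$. Let $\varepsilon=1/r$, where $r$ is an integer with $\varepsilon(1+2/c_0)\le1/2$. Take $s\in\{0,\varepsilon,\dots,1-\varepsilon\}$. Let $\varrho$ be $\mu$ conditioned on $[-C_1,C_1]$ if $s<1/2$, and $\mu'$ conditioned on this interval otherwise. In both cases
\[
\varepsilon\mu+(\varepsilon/c_0)\varrho\le\mu_s .
\]
Given $(x,z)$ with law $\mu_s\otimes\Gamma$, choose one of three actions.
\begin{itemize}
\item With probability $\varepsilon\,(d\mu/d\mu_s)(x)$, draw $x_0$ from $\varrho$ and apply the outward procedure.
\item With probability $(\varepsilon/c_0)(d\varrho/d\mu_s)(x)$, put $x_0=x$ and apply the inward procedure.
\item Otherwise do nothing and set $\kappa=1$.
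\end{itemize}
The resulting flux is $\varepsilon\int(J^{\rm out}+J^{\rm in}+J')\,\varrho(dx_0)$. By (\ref{flux}) the new law is $(\mu_s-\varepsilon\nu)\otimes\Gamma$. So this is a local move from $\mu_s$ to $\mu_{s+\varepsilon}$.

Compose these $r$ moves. The tail bound for $\kappa$ follows by a union bound. Draw the variables $y_1,\dots,y_r$ of the inward procedures in advance, as part of $U$. At every stage the first coordinate is the initial $x$, one of the $y_i$, or a point of $[-C_1,C_1]$. Each move changes $z$, in $\ell^1$ norm, by at most $2$ plus the size of the change in the first coordinate. Hence we may take $\Theta=2r(1+C_1+|x|+\sum_i|y_i|)$.
\end{proof}

\section{A construction for non-identically distributed r.v.'s}\label{SCon}

After multiplying all variables by $\lambda$, we may assume $\lambda=1$. Then $v_i\le1$.

\subsection{Blocks and intermediate laws}\label{SBl}

Let $A\ge8$ be an absolute constant, fixed in the next lemma. In this section assume $T_n\ge A$. Cut $\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_m$ with
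\[
\sigma_j^2=\sum_{i\in I_j}v_i\in[A,3A].
\]
Put $\xi_j=\sum_{i\in I_j}X_i$, $\eta_j=\sum_{i\in I_j}N_i$ and $s_j^2=\sigma_j^2/2$. Let $\varphi$ be the standard normal density.

\begin{lemma}\label{LInt}
If $A$ is large enough, there are functions $\rho_j\in C_c^\infty(-1,1)$ with $|\rho_j|\le C$, $|\rho_j'''|\le\varphi/2$ and $s_j^3\int\rho_j=E\xi_j^3/6$ that have the following property. If $Y_j$ has density $\varphi-\rho_j'''$ and $Z_j'$ is an independent standard normal variable, then $\zeta_j=s_j(Y_j+Z_j')$ has the same moments of orders $1,\dots,17$ as $\xi_j$.
\end{lemma}

\begin{proof}
By (\ref{Sakh}), $E|X_i|^p\le(p-3)!\,v_i$ for $p\ge3$. As $v_i\le1$, the cumulants of $X_i$ of orders $3,\dots,17$ are $O(v_i)$. Those of $\xi_j/s_j$ are therefore $O(A^{-1/2})$.

Let $m_{j,p}$, $p\le17$, be the formal moments that correspond to mean $0$, variance $1$ and these higher cumulants. Then $\delta_{j,p}=m_{j,p}-\int x^p\varphi(x)\,dx=O(A^{-1/2})$. Fix $\psi_0,\dots,\psi_{14}\in C_c^\infty(-1,1)$ with $\int x^q\psi_p(x)\,dx=\one(p=q)$ for $0\le p,q\le14$, and set
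\[
\rho_j=\sum_{p=3}^{17}\frac{\delta_{j,p}}{p(p-1)(p-2)}\,\psi_{p-3}.
\]
For large $A$ we have $|\rho_j'''|\le\varphi/2$. Integration by parts shows that $\varphi-\rho_j'''$ is a probability density with moments $m_{j,p}$. So $\zeta_j$ and $\xi_j$ have the same first $17$ cumulants. Finally $\int\rho_j=m_{j,3}/6=E\xi_j^3/(6s_j^3)$.
\end{proof}

From now on $A$ is fixed. By Lemma \ref{LA}\,a) and $\varphi-\rho_j'''\le2\varphi$, we have $Ee^{|\xi_j|}+Ee^{|\zeta_j|}\le C$. Thus Lemma \ref{LEx} applies to the laws of $\xi_j$ and $\zeta_j$, with absolute constants.

\subsection{The sequential construction}\label{SSeq}

Put $\alpha_0=4$ and $\alpha_d=1+1/d$ for $d\ge1$. Then
\begin{equation}\label{alpha}
\alpha_{d-1}/\alpha_d\ge1+d^{-2},\qquad d\ge1.
\end{equation}
We regard the integers $i\le m$ as sites, with $\xi_i$ placed at site $i\ge1$. Before step $j$ we hold a \emph{reservoir} $G^j=(G^j_d)_{d\ge1}$ of independent $N(0,\alpha_d)$ variables, with $G^j_d$ placed at site $j-d$. The first reservoir $G^1$ is independent of $\xi_1,\dots,\xi_m$. The indices $2^{k-1}\le d<2^k$ form the $k$-th \emph{shell}.

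Step $j$, for $j=1,\dots,m$, has two parts. Each uses new independent randomness.

\emph{Exchange.} Let $z_k$ be the sum of the $G_d^j$ over the $k$-th shell. Its variance $V_k$ lies in $[2^{k-1},2^k]$. Apply the move of Lemma \ref{LEx} to $(\xi_j,z)$, obtaining $(\zeta_j',z')$. For $d$ in the $k$-th shell put
\[
G_d'=G_d^j+\frac{\alpha_d}{V_k}(z_k'-z_k).
\]
The residuals $G_d^j-\alpha_dz_k/V_k$ are independent of $(\xi_j,z)$ and are not changed. Hence $\zeta_j'\overset d=\zeta_j$ and the $G_d'\sim N(0,\alpha_d)$, $d\ge1$, are independent.

\emph{Splitting.} Since $s_j^2\ge\alpha_0$, we can write $\zeta_j'=\zeta_j''+G_0'$ with independent summands and $G_0'\sim N(0,\alpha_0)$. Next, for each $d\ge0$, write
\[
G_d'=G_{d+1}^{j+1}+O_{j,d}
\]
with independent centered normal summands of variances $\alpha_{d+1}$ and $\alpha_d-\alpha_{d+1}$. In each case we sample the summands from their conditional law given the sum. We deposit $\zeta_j''$ at site $j$ and $O_{j,d}$ at site $j-d$. Deposits are never touched again.

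By induction, before step $j$ the deposits, the coordinates of $G^j$ and $\xi_j,\dots,\xi_m$ are all independent. The final contents of the sites,
\[
\widetilde\zeta_i=\zeta_i''+\sum_{j=i}^mO_{j,j-i}+G^{m+1}_{m+1-i},\qquad i=1,\dots,m,
\]
are therefore independent, and $\widetilde\zeta_i\overset d=\zeta_i$.

Let $b\in\R^m$ and put $b_i=0$ for $i\le0$. Splitting does not alter the content of any site. So
\begin{equation}\label{Fj}
\sum_{i=1}^mb_i(\widetilde\zeta_i-\xi_i)=\sum_{j=1}^mF_j,\qquad
F_j=b_j(\zeta_j'-\xi_j)+\sum_{d=1}^{j-1}b_{j-d}(G_d'-G_d^j),
\end{equation}
where $G'$ refers to step $j$. Clearly $EF_j=0$. Since the exchange preserves the total, we also have
\begin{equation}\label{Fbound}
F_j=\sum_{d\ge1}(b_{j-d}-b_j)(G_d'-G_d^j),\qquad |F_j|\le\omega_{j,\kappa}\,\Theta .
\end{equation}
Here $\kappa$ and $\Theta$ belong to the $j$-th move, and $\omega_{j,k}=\max_{1\le d<2^k}|b_{j-d}-b_j|$.

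\subsection{The flow to the normal law}\label{SFlow}

For $0\le t\le1$ let $Y_j^t$ have density $p_{j,t}=\varphi-t\rho_j'''$. Put
\[
\zeta_j^t=s_jY_j^t+(s_j^2-1)^{1/2}Z_j'+Z_j,\qquad
w_j=s_j^3\,\frac{\rho_j(Y_j^t)}{p_{j,t}(Y_j^t)},
\]
where $Z_j,Z_j'$ are standard normal and, for fixed $t$, all the $Y_j^t,Z_j,Z_j'$ are independent. The vector $\zeta^0$ has the law of $\eta$, and $\zeta^1$ has the law of $\widetilde\zeta$. The $w_j$ are independent of each other and of $Z=(Z_j)$. By Lemma \ref{LInt},
\begin{equation}\label{wj}
|w_j|\le C,\qquad |Ew_j|=|E\xi_j^3|/6\le C\beta .
\end{equation}

For $\phi\in C_c^\infty(\R^m)$, three integrations by parts give
\[
\frac d{dt}E\phi(\zeta^t)=\sum_{j=1}^mE\,w_j\,\partial_j^3\phi(\zeta^t).
\]
Let $\partial_{j,k}$ be the derivative in the direction $\sP_ke_j$, in the notation of Section \ref{SHaar}. Then $\partial_{j,0}=\partial_j$ and $\partial_{j,M+1}=0$, so
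\[
\partial_j^3=\sum_{k=0}^M(\partial_{j,k}-\partial_{j,k+1})\big(\partial_{j,k}^2+\partial_{j,k}\partial_{j,k+1}+\partial_{j,k+1}^2\big).
\]
Gaussian integration by parts in $Z$ replaces the derivatives in directions $u,u'$ by the factor $\langle u,Z\rangle\langle u',Z\rangle-\langle u,u'\rangle$. Apply this to the second-order operator in each term. We obtain
\begin{equation}\label{vel}
\frac d{dt}E\phi(\zeta^t)=E\langle\bV^t,\nabla\phi(\zeta^t)\rangle,\qquad
\bV^t=\sum_{k=0}^M\Delta_k\big[w\,\big(q_k(Z)-Eq_k(Z)\big)\big].
\end{equation}

We use the superposition principle \cite[Theorem 8.2.1]{AGS} in the following form. Let $(\mu_t)_{0\le t\le1}$ be a weakly continuous family of probability laws on $\R^m$. Let $u_t(x)$ be a Borel vector field with $\int_0^1\!\int|u_t|^2\,d\mu_t\,dt<\infty$, such that $\partial_t\mu_t+\operatorname{div}(u_t\mu_t)=0$ in the sense of distributions. Then there is a random absolutely continuous path $y(t)$, with $y(t)$ of law $\mu_t$ for every $t$, such that $y'(t)=u_t(y(t))$ for almost every $t$.

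By (\ref{vel}), this applies to the laws of $\zeta^t$ with $u_t(x)=E(\bV^t\mid\zeta^t=x)$. The pair $(y(0),y(1))$ is our coupling of $\eta$ and $\widetilde\zeta$. Neither this coupling nor that of Section \ref{SSeq} depends on $b$.

\section{Proof of the main results}

\subsection{An exponential bound for the sequential construction}

Let $h$ be a square integrable function of the reservoir, and write $\|\cdot\|$ for $L^2$ norms. Let $\sE_k$ denote integration over the coordinates of the $k$-th shell, and put
\[
\cE(h)=\sum_{k\ge1}4^{-k}\|h-\sE_kh\|^2,\qquad
\varepsilon_j^2=\sum_{k\ge1}2^{-4k}\omega_{j,k}^2 .
\]
The next lemma bounds the cost of an exchange in terms of $\cE$. The splitting will repay this cost.

\begin{lemma}\label{LForm}
If $\|b\|_\infty\le c$, then
\[
E\,e^{2F_j}h(G^j)^2\le(1+C\varepsilon_j^2)\|h\|^2+\cE(h).
\]
\end{lemma}

\begin{proof}
We drop the index $j$. Enlarge $\cF_k$ by all reservoir coordinates in the first $k$ shells. The later shells are independent of $\cF_k$, and $F$ is $\cF_\kappa$-measurable.

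Put $W=e^{2F}-1$ and $\Xi=2\Theta\exp\{4\|b\|_\infty\Theta\}$. Then $\Xi\ge1$ is $\cF_0$-measurable, and $E\Xi^4\le C$ if $\|b\|_\infty$ is small. By (\ref{Fbound}), Lemma \ref{LEx} and the Cauchy--Schwarz inequality,
\[
|W|\le\omega_\kappa\Xi\le2\|b\|_\infty\Xi,\qquad |W-2F|\le\omega_\kappa^2\Xi^2,\qquad E(\Xi^2;\kappa\ge k)\le C2^{-4k}.
\]
As $EF=0$, it follows that
\[
|EW|\le C\varepsilon^2,\qquad E\omega_\kappa^2\le C\varepsilon^2,\qquad |E(W;\kappa\ge k)|\le C\|b\|_\infty2^{-4k}.
\]

Let $h_0=h$, $h_k=\sE_1\cdots\sE_kh$ and $d_k=h_{k-1}-h_k$. Then
\[
\sum_k4^{-k}\|d_k\|^2\le\cE(h),\qquad \|h_k\|^2=\|h\|^2-\sum_{i\le k}\|d_i\|^2 .
\]
Since $h_k$ is independent of $\cF_k$,
\begin{align*}
EWh_\kappa^2&=\sum_kE(W;\kappa=k)\|h_k\|^2=\|h\|^2EW-\sum_i\|d_i\|^2E(W;\kappa\ge i)\\
&\le C\varepsilon^2\|h\|^2+C\|b\|_\infty\cE(h).
\end{align*}
For the same reason, $\|\omega_\kappa h_\kappa\|\le C\varepsilon\|h\|$.

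Next, $h-h_\kappa=\sum_id_i\one(\kappa\ge i)$. The variable $d_i$ is independent of $\cF_{i-1}$, which contains the event $\{\kappa\ge i\}$. Hence
\[
\|\Xi(h-h_\kappa)\|\le\sum_iE(\Xi^2;\kappa\ge i)^{1/2}\|d_i\|\le C\sum_i4^{-i}\|d_i\|\le C\cE(h)^{1/2}.
\]
Therefore
\begin{align*}
E|W(h^2-h_\kappa^2)|&\le2\|\omega_\kappa h_\kappa\|\,\|\Xi(h-h_\kappa)\|+2\|b\|_\infty\|\Xi(h-h_\kappa)\|^2\\
&\le C\varepsilon^2\|h\|^2+\big(\tfrac12+C\|b\|_\infty\big)\cE(h).
\end{align*}
Adding the two estimates gives $EWh^2\le C\varepsilon^2\|h\|^2+\cE(h)$ when $\|b\|_\infty$ is small.
\end{proof}

\begin{proposition}\label{PSeq}
If $\|b\|_\infty\le c$, then
\[
E\exp\langle b,\xi-\widetilde\zeta\rangle\le\exp\Big\{C\sum_{i=1}^m(b_i-b_{i-1})^2\Big\}\le\exp\{CQ_0(b)\}.
\]
\end{proposition}

\begin{proof}
Replacing $b$ by $-b$, it suffices to bound $E\exp\sum_jF_j$; see (\ref{Fj}). Put
\[
H_j=E\big(e^{F_1+\dots+F_{j-1}}\mid G^j\big),\qquad H_1=1.
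\]
Given $G^j$, step $j$ is independent of the earlier steps. Hence $H_{j+1}=E(\widehat H\mid G^{j+1})$, where
\[
\widehat H=E\big(e^{F_j}H_j\mid(G_d')_{d\ge0}\big),\qquad \|\widehat H\|^2\le Ee^{2F_j}H_j^2 .
\]

The pairs $(G'_{d-1},G_d^{j+1})$, $d\ge1$, are independent and jointly normal, with correlations $(\alpha_d/\alpha_{d-1})^{1/2}$. Expand $\widehat H$ and $H_{j+1}$ in products of normalized Hermite polynomials. Conditioning on $G^{j+1}$ multiplies the coefficient with degrees $\mathbf n=(n_d)_{d\ge1}$ by $\prod_d(\alpha_d/\alpha_{d-1})^{n_d/2}$. If $c_{\mathbf n}$ are the coefficients of $H_{j+1}$, then (\ref{alpha}) gives
\[
\|\widehat H\|^2\ge\sum_{\mathbf n}c_{\mathbf n}^2\Big(1+\sum_d\frac{n_d}{d^2}\Big)\ge\|H_{j+1}\|^2+\cE(H_{j+1}).
\]
For the last step, note that $d^{-2}\ge4^{-k}$ in the $k$-th shell. Also $\|H_{j+1}-\sE_kH_{j+1}\|^2$ is the sum of $c_{\mathbf n}^2$ over those $\mathbf n$ that do not vanish on this shell.

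Combining this with Lemma \ref{LForm},
\[
\|H_{j+1}\|^2+\cE(H_{j+1})\le(1+C\varepsilon_j^2)\big(\|H_j\|^2+\cE(H_j)\big).
\]
By induction all the $H_j$ are square integrable, and $EH_{m+1}\le\exp\{C\sum_j\varepsilon_j^2\}$. Finally,
\[
\omega_{j,k}^2\le2^k\sum_{j-2^k<i\le j}(b_i-b_{i-1})^2,
\]
so $\sum_j\varepsilon_j^2\le\sum_k2^{-2k}\sum_{i=1}^m(b_i-b_{i-1})^2$.
\end{proof}

\subsection{An exponential bound for the flow}

\begin{proposition}\label{PFlow}
If $\|b\|_\infty\le c$, then $E\exp\langle b,y(1)-y(0)\rangle\le\exp\{CQ_0(b)\}$.
\end{proposition}

\begin{proof}
By Jensen's inequality, first in time and then for conditional expectations,
\[
E\exp\langle b,y(1)-y(0)\rangle\le\int_0^1E\exp\langle b,u_t(\zeta^t)\rangle\,dt\le\int_0^1E\exp\langle b,\bV^t\rangle\,dt .
\]
Fix $t$. By (\ref{vel}), $\langle b,\bV^t\rangle=\langle Z,\bA Z\rangle-\operatorname{tr}\bA$ with $\bA=\bA(w,b)$. Proposition \ref{PH2} and (\ref{wj}) give $\|\bA\|\le1/4$ when $\|b\|_\infty$ is small.

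Put $\overline w_I=w_I-Ew_I$, so that $w_I^2\le C\beta^2+2\overline w_I^2$. Condition on $w$ and apply Lemma \ref{LA}\,b) and Proposition \ref{PH2}:
\[
E\exp\langle b,\bV^t\rangle\le\exp\Big\{C\beta^2\sum_{k}\sum_{I\in\cP_k}b_{k,I}^2\Big\}\;E\exp\Big\{C\sum_k\sum_{I\in\cP_k}b_{k,I}^2\overline w_I^2\Big\}.
\]
To the last expectation apply H\"older's inequality over $k$, with exponents $p_k=2^{2+k/2}$. Their reciprocals sum to less than $1$. For fixed $k$ the variables $\overline w_I$, $I\in\cP_k$, are independent. Since $|b_{k,I}|\le2\|b\|_\infty$ is small, Lemma \ref{LA}\,c) gives
\[
\big(E\exp\{Cp_kb_{k,I}^2\overline w_I^2\}\big)^{1/p_k}\le\exp\{C2^{-k}b_{k,I}^2\}.
\]
The claim now follows from Proposition \ref{PH1}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

We keep $\lambda=1$. If $T_n<A$, any coupling satisfies the bound, by the Cauchy--Schwarz inequality and Lemma \ref{LA}\,a).

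Let $T_n\ge A$. Glue together the joint laws of $(X,\xi)$, $(\xi,\widetilde\zeta)$, $(\widetilde\zeta,\eta)$ and $(\eta,N)$ along their common marginals. The middle two are those of Sections \ref{SSeq} and \ref{SFlow}. Given $a\in\R^n$, put
\[
b_j=\sigma_j^{-2}\sum_{i\in I_j}v_ia_i,\qquad a_i'=a_i-b_j\quad(i\in I_j).
\]
Then
\begin{equation}\label{four}
\sum_ia_i(X_i-N_i)=\langle b,\xi-\widetilde\zeta\rangle+\langle b,\widetilde\zeta-\eta\rangle+\sum_ia_i'X_i-\sum_ia_i'N_i .
\end{equation}
Both $(b_j-b_{j'})^2$ and, when $j'=j$, $\sum_{i\in I_j}v_ia_i'^2$ are at most
\[
C\sum_{i\in I_j,\,i'\in I_{j'}}v_iv_{i'}(a_i-a_{i'})^2 .
\]
For such $i,i'$ we have $|T_i-T_{i'}|\le3A(|j-j'|+1)$. Hence
\[
Q_0(b)+\sum_iv_ia_i'^2\le CQ(a).
\]
Apply H\"older's inequality to the four terms of (\ref{four}). Propositions \ref{PSeq} and \ref{PFlow} and Lemma \ref{LA}\,a) then give the required bound for this joint law of $(X,N)$.

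It remains to realize $\widetilde X$ as a function of the given $N_i$. Apply to $N_1$ its conditional distribution function given $\lfloor N_1\rfloor$. The result is uniform and independent of $\lfloor N_1\rfloor$. Split its binary digits into two independent uniform variables $U'$ and $U''$. Let $N_1^*$ be the conditional quantile of order $U'$, and let $N_i^*=N_i$ for $i>1$. Then $N^*\overset d=N$, the variable $U''$ is independent of $N^*$, and $|N_1^*-N_1|\le1$.

Use $U''$ to generate $\widetilde X$ so that $(\widetilde X,N^*)$ has the joint law found above. The extra error $a_1(N_1^*-N_1)$ is centered and bounded by $|a_1|$. By Hoeffding's lemma and the Cauchy--Schwarz inequality, it only changes the constants. \qed

\subsection{Proof of Theorem \ref{T1}}

Take the coupling of Theorem \ref{T2}. Assume $\lambda=L=1$ and put $a_i=f(t_i)$. For $i<j$,
\[
(a_i-a_j)^2\le\sum_{i\le l<j}(t_{l+1}-t_l),
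\]
and therefore
\[
Q(a)\le1+2\max_l\sum_{i\le l<j}v_iv_jK(T_j-T_i).
\]
Set $T_0=0$. If $i<j$, $s\in(T_{i-1},T_i]$ and $s'\in(T_{j-1},T_j]$, then $s'-s\le T_j-T_i+1$. Thus $K(T_j-T_i)\le8K(s'-s)$, and the last sum is at most
\[
8\int_0^{T_l}\!\!\int_{T_l}^{T_n}K(s'-s)\,ds'\,ds\le8\int_0^{T_n}uK(u)\,du\le8\Lambda_n .
\]
So $E\exp\{\pm\theta S_n(f)\}\le\exp\{C\theta^2\Lambda_n\}$ for $0\le\theta\le c$. Chebyshev's inequality with $\theta=\min\{c,(x/\Lambda_n)^{1/2}\}$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{T3}}

In this proof constants may depend on $L$ and the law of $X$, and $n$ is large. We write $X_i$ for $\widetilde X_i$. If $\epsilon_i$ are independent symmetric signs, the Paley--Zygmund inequality gives
\begin{equation}\label{PZ}
P\Big(\sum_i\epsilon_ia_i\ge\tfrac12\Big(\sum_ia_i^2\Big)^{1/2}\Big)\ge\frac3{32}.
\end{equation}

\emph{Part a).} Changing signs if necessary, assume $\mu_3=EX^3>0$. Let $\psi(t)=\max\{0,\min(t,1-t)\}$, and consider the Schauder functions
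\[
\psi_{k,j}(t)=2^{-k/2}\psi(2^kt-j),\qquad 0\le j<2^k .
\]
We use the levels $k$ in $\cK=\{k:n^{2/3}\le2^k\le n^{3/4}\}$. Their number is of order $\log n$. Put $\ell=n2^{-k}$ and
\[
\xi_{k,j}=\ell^{-1/2}\sum_i\psi(i/\ell-j)X_i ,
\]
and define $\eta_{k,j}$ in the same way from the $N_i$. Uniformly in $k\in\cK$ and $j$,
\[
\log Ee^{\mathbf i\xi_{k,j}}=-\frac1{2\ell}\sum_i\psi(i/\ell-j)^2-\frac{\mathbf i\mu_3}{6\ell^{3/2}}\sum_i\psi(i/\ell-j)^3+O(\ell^{-1}).
\]
Since $\int\psi^3>0$, this gives $E\sin\xi_{k,j}\le-c\ell^{-1/2}$. On the other hand, $E\sin\eta_{k,j}=0$.

For fixed $k$ the $\xi_{k,j}$ are independent, and so are the $\eta_{k,j}$. Apply Chebyshev's inequality separately to $\sum_j\sin\xi_{k,j}$ and $\sum_j\sin\eta_{k,j}$. Outside an event of probability $C\ell2^{-k}\le Cn^{-1/3}$,
\[
\sum_j|\xi_{k,j}-\eta_{k,j}|\ge\sum_j(\sin\eta_{k,j}-\sin\xi_{k,j})\ge c2^k\ell^{-1/2}.
\]
Now $S_n(\psi_{k,j})=2^{-k/2}\ell^{1/2}(\xi_{k,j}-\eta_{k,j})$. By the Cauchy--Schwarz inequality and a union bound, with probability at least $1/2$,
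\begin{equation}\label{levels}
\sum_jS_n(\psi_{k,j})^2\ge c\qquad\text{for all }k\in\cK .
\end{equation}
The derivatives $\psi_{k,j}'$ are the orthonormal Haar functions, and $S_n(\psi_{k,j})=-\int_0^1D_{\lfloor nt\rfloor}\psi_{k,j}'(t)\,dt$, with $D_0=0$. So Bessel's inequality and (\ref{levels}) give the assertion on $\sum_kD_k^2$.

Suppose first that $1\le x\le\#\cK$. For signs $\epsilon_{k,j}$ let $f_\epsilon=\sum_{k\in\cK}\sum_j\epsilon_{k,j}\psi_{k,j}$. As in Ciesielski \cite{Cie}, $\|f_\epsilon\|_\infty\le C$ and
\[
|f_\epsilon(s)-f_\epsilon(t)|\le\sum_k\min\{2^{k/2}|s-t|,2^{-k/2}\}\le C|s-t|^{1/2}.
\]
Thus $cf_\epsilon\in\cH(1/2,L)$. Choose the signs at random, independently of the coupling. Divide $\cK$ into $q=\lceil x\rceil$ groups of at least $\#\cK/(2q)$ levels each. On the event (\ref{levels}), apply (\ref{PZ}) to each group. With probability at least $\frac12(3/32)^q\ge e^{-Cx}$,
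\[
S_n(f_\epsilon)\ge cq(\#\cK/q)^{1/2}\ge c\sqrt{x\log n}.
\]
By Fubini's theorem the same holds for some fixed choice of signs. In this range $x\le C\sqrt{x\log n}$, so the claim follows.

Suppose now that $\#\cK\le x\le cn$, so that $\sqrt{x\log n}\le Cx$. We take $f$ constant. Let $S=\sum_iX_i$, $S'=\sum_iN_i$, $\theta=(x/n)^{1/2}$ and $c_1=\mu_3/24$. As $\theta$ is small, expansion of the cumulant generating function gives
\[
Ee^{\theta S}\ge e^{x/2+2c_1x\theta},\qquad Ee^{2\theta S}\le e^{Cx},\qquad Ee^{\theta S'}=e^{x/2}.
\]
Hence
\[
E(e^{\theta S};\,S-S'>c_1x)\ge Ee^{\theta S}-e^{c_1x\theta}Ee^{\theta S'}\ge c_1x\theta\ge c_1n^{-1/2}.
\]
The Cauchy--Schwarz inequality yields $P(S-S'>c_1x)\ge c_1^2n^{-1}e^{-Cx}$. Since $x\ge c\log n$, this is at least $e^{-Cx}$ with a larger $C$.

\emph{Part b).} There is a bounded $1$-Lipschitz function $\phi$ with $E\phi(X)\neq E\phi(N_1)$. Apply the law of large numbers to each sequence separately. With probability at least $1/2$ we get $n^{-1}\sum_i|X_i-N_i|\ge c$, and so $n^{-1}\sum_i(X_i-N_i)^2\ge c^2$. Let $f_\epsilon$ be the piecewise linear function with $f_\epsilon(0)=0$ and $f_\epsilon(t_i)=\frac12L\epsilon_in^{-1/2}$. It belongs to $\cH(1/2,L)$. Now use (\ref{PZ}) and Fubini's theorem as before. \qed

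\section{Appendix}

We collect three standard estimates used above.

\begin{lemma}\label{LA}
a) If $EX=0$ and $E|X|^3e^{|X|}\le EX^2<\infty$, then $Ee^{tX}\le\exp\{t^2EX^2\}$ for $|t|\le1$.

b) If $Z$ is a standard normal vector and $\bA$ is symmetric with $\|\bA\|\le1/4$, then
\[
E\exp\{\langle Z,\bA Z\rangle-\operatorname{tr}\bA\}\le\exp\{2\|\bA\|_{HS}^2\}.
\]

c) Let $\overline w$ be the average of $r$ independent centered variables bounded by $C_0$. Then $E\exp\{t\overline w^2\}\le\exp\{2C_0^2t/r\}$ for $0\le t\le r/(4C_0^2)$.
\end{lemma}

\begin{proof}
For a), use $e^u\le1+u+u^2/2+|u|^3e^{|u|}/6$. For b), diagonalize $\bA$ and use $-\frac12\log(1-2u)-u\le2u^2$ for $|u|\le1/4$. For c), Hoeffding's lemma gives $Ee^{s\overline w}\le\exp\{C_0^2s^2/(2r)\}$. Substitute $s=(2t)^{1/2}Z$, with $Z$ an independent standard normal variable, and integrate. This gives $Ee^{t\overline w^2}\le(1-2C_0^2t/r)^{-1/2}$, which implies the claim.
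\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{Bar} P. B\'artfai, Die Bestimmung der zu einem wiederkehrenden Prozess geh\"orenden Verteilungsfunktion aus den mit Fehlern behafteten Daten einer einzigen Realisation, \emph{Studia Sci. Math. Hungar.} 1 (1966), 161--168.

\bibitem{Bon} T. Bonis, Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem, \emph{Probab. Theory Related Fields} 178 (2020), 827--860.

\bibitem{CMU} M. D. Cattaneo, R. P. Masini and W. G. Underwood, Higher-order Yurinskii coupling, arXiv:2611.41795.

\bibitem{Cha} S. Chatterjee, A new approach to strong embeddings, \emph{Probab. Theory Related Fields} 152 (2012), 231--264.

\bibitem{Cie} Z. Ciesielski, On the isomorphisms of the spaces $H_\alpha$ and $m$, \emph{Bull. Acad. Polon. Sci.} 8 (1960), 217--222.

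\bibitem{GN} I. Grama and M. Nussbaum, A functional Hungarian construction for sums of independent random variables, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38 (2002), 923--957; arXiv:2412.15043.

\bibitem{GN2} I. Grama and M. Nussbaum, Asymptotic equivalence for nonparametric regression, \emph{Math. Methods Statist.} 11 (2002), 1--36; arXiv:2412.14800.

\bibitem{JN} M. J\"ahnisch and M. Nussbaum, A functional Hungarian construction for the sequential empirical process, \emph{C. R. Acad. Sci. Paris, Ser. I} 341 (2005), 761--763.

\bibitem{KV} C. Kipnis and S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, \emph{Comm. Math. Phys.} 104 (1986), 1--19.

\bibitem{Kol} V. I. Koltchinskii, Koml\'os--Major--Tusn\'ady approximation for the general empirical process and Haar expansions of classes of functions, \emph{J. Theoret. Probab.} 7 (1994), 73--118.

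\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, An approximation of partial sums of independent RV's and the sample DF, I and II, \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975), 111--131, and 34 (1976), 33--58.

\bibitem{OV} F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 173 (2000), 361--400.

\bibitem{Rio94} E. Rio, Local invariance principles and their application to density estimation, \emph{Probab. Theory Related Fields} 98 (1994), 21--45.

\bibitem{Rio09} E. Rio, Upper bounds for minimal distances in the central limit theorem, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009), 802--817.

\bibitem{Sak} A. I. Sakhanenko, Rate of convergence in the invariance principle for non-identically distributed variables with exponential moments (in Russian), \emph{Trudy Inst. Mat. (Novosibirsk)} 3 (1984), 4--49.

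\bibitem{WLR} I. Waudby-Smith, M. Larsson and A. Ramdas, Nonasymptotic and distribution-uniform Koml\'os--Major--Tusn\'ady approximation, arXiv:2502.06188.

\bibitem{Wu} L. Wu, A deviation inequality for non-reversible Markov processes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000), 435--445.

\bibitem{YA} H. Ye and M. Austern, Computable bounds for strong approximations with applications, arXiv:2508.03833.

\bibitem{Zai} A. Yu. Zaitsev, Estimates for the strong approximation in multidimensional central limit theorem, \emph{Proc. ICM 2002}, Vol. III; arXiv:math/0304373.

\end{thebibliography}

\end{document}
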